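\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gam}{\varGamma}
\newcommand{\Lam}{\varLambda}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Counting well-rounded sublattices]
{A short proof of the asymptotics of\\ well-rounded sublattices in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Baake, Scharlau and Zeiner determined the number of well-rounded
  sublattices of index at most $x$ in the square and the hexagonal
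  lattice, up to an error of order $x^{3/4}\log(x)$. We give a short
  and elementary proof of their formulas, including the explicit
  constants, with the smaller error $\OO(x^{3/4})$. It rests on
  counting lattice points in a disc and in a hyperbolic sector. The
  same argument gives an expansion of this type for every rational
  planar lattice, which answers a question of these authors.
\end{abstract}

\maketitle

\section{Introduction}

A planar lattice is called \emph{well-rounded} when it has two
linearly independent shortest non-zero vectors. Such lattices, and
their analogues in higher dimensions, occur naturally in packing
problems; see \cite{Martinet} for background. Given a planar lattice
$\Gam$, let $a_\Gam(n)$ be the number of its well-rounded sublattices
of index $n$, and put
\[
  \Phi_\Gam(s) \,=\, \sum_{n\ge 1}\frac{a_\Gam(n)}{n^s}
  \qquad\text{and}\qquad
  A_\Gam(x) \,=\, \sum_{n\le x} a_\Gam(n).
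\]
The growth of $A_\Gam$ depends on whether $\Gam$ is \emph{rational},
that is, similar to a lattice with an integral Gram matrix.

The order of magnitude is known from the work of K\"uhnlein
\cite{Kuehn} and Fukshansky \cite{Fuk1,Fuk2}. It is $x\log(x)$ for
rational lattices, and $x$ for those non-rational lattices that have a
well-rounded sublattice at all. Asymptotic formulas are due to Baake,
Scharlau and Zeiner \cite{BSZ}; see also the announcement
\cite{Zeiner} and the review \cite{BZ}. Their main result
\cite[Thm.~2]{BSZ} states that
\begin{equation}\label{eq:BSZ}
  A_\Gam(x) \,=\, c_1\, x\bigl(\log(x)-1\bigr) + c_2\, x
  + \OO\bigl(x^{3/4}\log(x)\bigr)
\end{equation}
for the square lattice, with $c_1=\log(3)/(2\pi)$ and an explicit
constant $c_2$. They obtain the analogous formula for the hexagonal
lattice \cite[Thm.~4]{BSZ} and the leading term for all other lattices
\cite[Thms.~5 and~6]{BSZ}. Whether a term of second order exists for
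every rational lattice is left open there.

The proof of Eq.~\eqref{eq:BSZ} in \cite{BSZ} evaluates several
iterated Dirichlet convolutions by Euler summation and the hyperbola
method. Because of its length, it is only sketched in the article and
is carried out in a separate supplement. Two observations make this
computation unnecessary. First, the two essential factors of
$\Phi_\Gam$ both count lattice points in a dilated plane region, one
in a disc and the other in a hyperbolic sector. Gauss' comparison with
the area is all that one needs to know about them to obtain the
\emph{form} of Eq.~\eqref{eq:BSZ}. Second, once the form is known, the
constants can be read off from the behaviour of $\Phi_\Gam(s)$ for
real $s\searrow 1$. They need not be carried through any convolution.

A third observation settles the rational case. We group the
sublattices by their shape, which is a fraction $q/p$. Those of one
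shape are parametrised by the points of a lattice, and this lattice
depends only on $(p,q)$ modulo a fixed integer. This replaces the
index formulas, the continuation of restricted Epstein zeta functions
and the Tauberian theorem used in \cite{BSZ}.

Several ingredients are not new. The description of a well-rounded
lattice by the diagonals of a rhombus is used in \cite{BSZ}, where one
also finds the generating functions \eqref{eq:sq} and \eqref{eq:hex},
derived by grouping the sublattices by direction. The grouping by
shape is due to Fukshansky, who used it to split off the Dedekind zeta
function for the square lattice \cite{Fuk1}, and to attach an Epstein
zeta function to each shape in general \cite{Fuk2}. The hyperbola
method is Dirichlet's, and general convolution theorems in the spirit
of our Lemma~\ref{lem:product} are classical; compare \cite{Tull}. We
prove everything that we use, except for textbook facts on $\zeta(s)$
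and on the zeta functions of $\QQ(\ii)$ and $\QQ(\ii\sqrt{3})$.

The paper is organised as follows. Section~\ref{sec:tools} contains
two geometric lemmas. The main result, for the square lattice, is
Theorem~\ref{thm:sq} in Section~\ref{sec:sq}. The hexagonal lattice
follows in Section~\ref{sec:hex}, and arbitrary lattices in
Section~\ref{sec:gen}; these three sections are independent of one
another. Two lemmas on Dirichlet series are proved in the appendix.

\section{Tools from plane geometry}\label{sec:tools}

We identify the plane with $\CC$ and write $\vol(\Lam)$ for the area
of a fundamental cell of a lattice $\Lam$. Let $I$ be the open
interval $(1/\sqrt{3},\sqrt{3})$. For $0\ne u\in\CC$ and $t\in I$,
define
\[
  \Lam(u,t) \,=\, \langle v_-,v_+\rangle_\ZZ,
  \qquad\text{where}\quad v_\pm \,=\, \tfrac12 (1\pm\ii t)\,u .
\]
The vectors $v_\pm$ span a rhombus of area $\frac12 t|u|^2$. Its
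diagonals $u$ and $\ii tu$ belong to $\Lam(u,t)$.

\begin{lemma}\label{lem:rhombus}
  The lattices $\Lam(u,t)$ are precisely the well-rounded lattices
  that are not hexagonal. Each of them arises from exactly four
  parameter pairs, namely $(\pm u,t)$ and $(\pm\ii tu,1/t)$.
\end{lemma}

\begin{proof}
  Two independent shortest vectors $v,w$ of a lattice form a basis,
  because any vector $av+bw$ with $|a|,|b|\le\frac12$ is shorter than
  $v$. As $|v\pm w|\ge|v|$, their angle $\theta$ satisfies
  $|\cos(\theta)|\le\frac12$, and equality means that the lattice is
  hexagonal. Conversely, if $|v|=|w|>0$ and $|\cos(\theta)|<\frac12$,
  then
  \[
    |kv+\ell w|^2 \,>\, \bigl(k^2-|k\ell|+\ell^2\bigr)|v|^2 \,\ge\, |v|^2
  \]
  for all integers $k,\ell$ with $k\ell\ne0$. So, the shortest vectors
  of $\langle v,w\rangle_\ZZ$ are exactly $\pm v$ and $\pm w$, and
  they form four positively oriented bases. Each such basis $(v,w)$ is
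  uniquely of the form $(v_-,v_+)$, with $u=v+w$ and
  $t=\tan(\theta/2)$, and $|\cos(\theta)|<\frac12$ is equivalent to
  $t\in I$.
\end{proof}

\begin{lemma}[Gauss]\label{lem:gauss}
  Let $B$ be a bounded region whose boundary is a curve of finite
  length, and let $M$ be a lattice. For $x\ge1$, any translate of $M$
  has $\frac{\area(B)}{\vol(M)}\,x+\OO(\sqrt{x})$ points in
  $\sqrt{x}\,B$.
\end{lemma}

\begin{proof}
  Tile the plane by fundamental cells, one for each point. The
  boundary of $\sqrt{x}\,B$ consists of $\OO(\sqrt{x})$ arcs of length
  at most $1$, and thus meets $\OO(\sqrt{x})$ cells. Every other cell
  lies entirely inside or entirely outside of $\sqrt{x}\,B$.
\end{proof}

We apply this to discs and to the hyperbolic sectors
\begin{equation}\label{eq:sector}
  \{\xi+\ii\eta \mid \xi>0,\ \beta<\eta/\xi<\alpha\beta,\ \xi\eta\le1\}
  \qquad (\alpha>1,\ \beta>0).
\end{equation}
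In the coordinates $\xi\eta$ and $\eta/\xi$, one sees that such a
sector has area $\frac12\log(\alpha)$.

For a Dirichlet series $F(s)=\sum_n f(n)n^{-s}$, write
$A_F(x)=\sum_{n\le x}f(n)$. We say that $F$ is of \emph{Gauss type},
with density $a$, if $f\ge0$ and $A_F(x)=ax+\OO(\sqrt{x})$ for
$x\ge1$. By Lemma~\ref{lem:gauss}, this holds for
\[
  E_M(s) \,= \sum_{0\ne z\in M}\frac{1}{|z|^{2s}}
  \qquad\text{and}\qquad
  W_m(s) \,= \sum_{\substack{p<q<\alpha p\\ p\equiv q\equiv 1\ (m)}}
  \frac{1}{(pq)^s}\, ,
\]
where $M$ is a lattice on which $|z|^2$ is integral, $\alpha>1$ is
fixed, and $m\in\{1,2\}$. Here and below, $p$ and $q$ are positive
integers. Thus, $W_1$ runs over all pairs in a sector, and $W_2$ over
the odd ones. If $P_m$ is the part of $W_m$ with $\gcd(p,q)=1$,
extracting the common divisor gives
\begin{equation}\label{eq:coprime}
  W_1(s) \,=\, \zeta(2s)\,P_1(s) \qquad\text{and}\qquad
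  W_2(s) \,=\, (1-4^{-s})\,\zeta(2s)\,P_2(s).
\end{equation}
Our constants will involve the Euler--Mascheroni constant $\gamma$ and
the quantities
\begin{equation}\label{eq:constants}
  S_m(\alpha) \,= \sum_{p\equiv1\ (m)}\frac1p\,\Biggl(\frac{\log(\alpha)}{m}
  \,-\!\!\sum_{\substack{p<q<\alpha p\\ q\equiv1\ (m)}}\!\frac1q\Biggr),
  \qquad
  \kappa(\chi) \,=\, \gamma+\frac{L'(1,\chi)}{L(1,\chi)}
  -2\,\frac{\zeta'(2)}{\zeta(2)}\, ,
\end{equation}
where $\chi$ is the non-principal character $\chi_{-4}$ modulo $4$ or
$\chi_{-3}$ modulo $3$. The series converge by
Lemma~\ref{lem:laurent}. With $s=1+\eps$, the expansion
$\zeta(s)=\eps^{-1}+\gamma+\OO(\eps)$ gives
\begin{equation}\label{eq:dedekind}
  \frac{\zeta(s)L(s,\chi)}{\zeta(2s)} \,=\, \frac{L(1,\chi)}{\zeta(2)}
  \Bigl(\frac1\eps+\kappa(\chi)+\OO(\eps)\Bigr).
\end{equation}

\section{The square lattice $\ZZ[\ii]$}\label{sec:sq}

Let $\Gam=\ZZ[\ii]$ and $\alpha=\sqrt3$. Recall that
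$E_\Gam(s)=4\,\zeta(s)L(s,\chi_{-4})$ and $L(1,\chi_{-4})=\pi/4$; see
\cite[\S\S\,9 and 11]{Zagier}.

Suppose that $\Lam(u,t)\subseteq\Gam$. The quotient $\ii t$ of the
diagonals lies in $\QQ(\ii)$, so $t=q/p$ with coprime $p,q$. Put
$z=u/p$. Since the diagonals $pz$ and $\ii qz$ are Gaussian integers,
so is $z$. Conversely, for $0\ne z\in\Gam$, the vectors
$v_\pm=\frac12(p\pm\ii q)z$ lie in $\Gam$ if and only if $2$ divides
$(p+\ii q)z$, and the index is then $\frac12pq|z|^2$. There are two
cases.
\begin{enumerate}
\item If $p$ and $q$ are odd, then $p+\ii q\equiv1+\ii \bmod 2$. The
  condition is $z=(1+\ii)w$ with $w\in\Gam$, and the index is
  $pq|w|^2$.
\item Otherwise, $p+\ii q$ is congruent to $1$ or $\ii$. The condition
  is $z=2w$ with $w\in\Gam$, and the index is $2pq|w|^2$.
\end{enumerate}
We sum over all $w\ne0$ and divide by $4$, according to
Lemma~\ref{lem:rhombus}. There are no hexagonal sublattices, as
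$e^{\pi\ii/3}\notin\QQ(\ii)$. Separating $t=1$ and using the symmetry
in $p$ and $q$, we get
$\Phi_\Gam=\frac14E_\Gam\cdot\bigl(1+2P_2+2^{1-s}(P_1-P_2)\bigr)$. By
Eq.~\eqref{eq:coprime}, this is
\begin{equation}\label{eq:sq}
  \Phi_\Gam(s) \,=\, \zeta(s)L(s,\chi_{-4})
  +\frac{\zeta(s)L(s,\chi_{-4})}{\zeta(2s)}
  \Bigl(2^{1-s}\,W_1(s)+\frac{2}{1+2^{-s}}\,W_2(s)\Bigr).
\end{equation}

\begin{theorem}\label{thm:sq}
  For the square lattice, one has
  \[
    A_\Gam(x) \,=\, \frac{\log(3)}{2\pi}\,x\bigl(\log(x)-1\bigr)
    +c_\square\,x+\OO\bigl(x^{3/4}\bigr).
  \]
  Here, $c_\square$ is the coefficient of $(s-1)^{-1}$ in the Laurent
  series of\/ $\Phi_\Gam$ at $s=1$. In the notation of
  Eq.~\eqref{eq:constants}, it is given by
  \[
    c_\square \,=\, \frac{\pi}{4}+\frac{3}{2\pi}\biggl(\frac{\log(3)}{3}
    \Bigl(\kappa(\chi_{-4})+2\gamma-\frac{\log(3)}{4}-\frac{\log(2)}{6}\Bigr)
    -S_1(\sqrt3)-\frac43\,S_2(\sqrt3)\biggr).
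  \]
\end{theorem}

\begin{proof}
  The series $\zeta(s)L(s,\chi_{-4})=\frac14E_\Gam(s)$, $W_1$ and
  $W_2$ are of Gauss type, while the Dirichlet series of $1/\zeta(2s)$
  and $1/(1+2^{-s})$ converge absolutely for $\RE(s)>\frac12$. Hence,
  Lemma~\ref{lem:product} applies to Eq.~\eqref{eq:sq}, and it only
  remains to find the principal part at $s=1$.

  Let $s=1+\eps$ with $\eps\searrow0$, and put
  $X=\eps^{-1}+2\gamma-\frac14\log(3)$. Up to $\OO(\eps^2)$, the
  factors in front of $W_1$ and $W_2$ are $1-\eps\log(2)$ and
  $\frac43\bigl(1+\frac{\eps}{3}\log(2)\bigr)$. By
  Lemma~\ref{lem:laurent}, the last bracket in Eq.~\eqref{eq:sq} thus
  equals, up to $o(1)$,
  \[
    \frac{\log(3)}{4}\bigl(X-\log(2)\bigr)-S_1
    +\frac{\log(3)}{12}\Bigl(X+\frac{7\log(2)}{3}\Bigr)-\frac43S_2
    \,=\, \frac{\log(3)}{3}\Bigl(X-\frac{\log(2)}{6}\Bigr)-S_1-\frac43S_2 .
  \]
  Multiply this by Eq.~\eqref{eq:dedekind}, where
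  $L(1,\chi_{-4})/\zeta(2)=3/(2\pi)$, and add the first term of
  Eq.~\eqref{eq:sq}, which is $\pi/(4\eps)+\OO(1)$. The result is
  $\frac{\log(3)}{2\pi}\eps^{-2}+c_\square\,\eps^{-1}+o(\eps^{-1})$.
\end{proof}

Writing $p=2k+1$ and $q=2\ell+1$ in $S_2$, one recovers the expression
for $c_\square$ in \cite[Thm.~2]{BSZ}, where the value
$c_\square\approx0.6272237$ is given.

\section{The hexagonal lattice $\ZZ[\rho]$}\label{sec:hex}

Now, let $\Gam=\ZZ[\rho]$ with $\rho=e^{\pi\ii/3}$, and let
$\alpha=3$. Here, $E_\Gam(s)=6\,\zeta(s)L(s,\chi_{-3})$ and
$L(1,\chi_{-3})=\pi/(3\sqrt3)$; see again \cite{Zagier}. The hexagonal
sublattices are the lattices $w\Gam$ with $0\ne w\in\Gam$, and they
contribute $\frac16E_\Gam$ to $\Phi_\Gam$.

Put $\delta=\ii\sqrt3=2\rho-1$. If $\Lam(u,t)\subseteq\Gam$, then
$\ii t\in\QQ(\delta)$, so $\ii t=\delta p/q$ with coprime $p,q$. The
condition $t\in I$ becomes $p<q<3p$. The involution $t\mapsto1/t$
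matches the pairs $(p,q)$ with $3\nmid q$ with the remaining ones, via
$(p,q)\mapsto(q,3p)$. This has two consequences. If we demand
$3\nmid q$, each sublattice arises from exactly two parameter pairs.
Moreover, this restriction divides $P_1$ and $P_2$ by $1+3^{-s}$.

So, let $3\nmid q$ and $z=u/q$. Both $qz=u$ and
$3pz=-\delta\,\ii tu$ lie in $\Gam$, whence $z\in\Gam$. Since
$\delta\equiv1\bmod2$, the vectors $v_\pm=\frac12(q\pm\delta p)z$ with
$0\ne z\in\Gam$ lie in $\Gam$ if and only if $2$ divides $(p+q)z$, and
the index is then $pq|z|^2$. This is no condition when $p$ and $q$ are
odd, and it means $z\in2\Gam$ otherwise. The non-hexagonal sublattices
thus contribute
$\frac12E_\Gam\cdot\bigl(P_2+4^{-s}(P_1-P_2)\bigr)/(1+3^{-s})$, and
Eq.~\eqref{eq:coprime} yields
\begin{equation}\label{eq:hex}
  \Phi_\Gam(s) \,=\, \zeta(s)L(s,\chi_{-3})
  +\frac{\zeta(s)L(s,\chi_{-3})}{\zeta(2s)}\,
  \frac{3}{1+3^{-s}}\,\bigl(4^{-s}\,W_1(s)+W_2(s)\bigr).
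\end{equation}

\begin{theorem}\label{thm:hex}
  For the hexagonal lattice, one has
  \[
    A_\Gam(x) \,=\, \frac{3\sqrt3\,\log(3)}{8\pi}\,x\bigl(\log(x)-1\bigr)
    +c_\triangle\,x+\OO\bigl(x^{3/4}\bigr),
  \]
  where $c_\triangle$, the coefficient of $(s-1)^{-1}$ in the Laurent
  series of\/ $\Phi_\Gam$ at $s=1$, is given by
  \[
    c_\triangle \,=\, \frac{\pi}{3\sqrt3}+\frac{3\sqrt3}{8\pi}
    \biggl(\log(3)\Bigl(\kappa(\chi_{-3})+2\gamma-\frac{\log(3)}{4}\Bigr)
    -S_1(3)-4\,S_2(3)\biggr).
  \]
\end{theorem}

\begin{proof}
  Lemma~\ref{lem:product} applies to Eq.~\eqref{eq:hex}, with the
  series $\frac16E_\Gam$, $W_1$ and $W_2$ of Gauss type. For $s=1+\eps$
  and $\eps\searrow0$, Lemma~\ref{lem:laurent} gives
  \[
    4^{-s}\,W_1(s)+W_2(s) \,=\, \frac{\log(3)}{4}
    \Bigl(\frac1\eps+2\gamma-\frac{\log(3)}{2}\Bigr)-\frac14S_1-S_2+o(1),
  \]
  because the two terms $\mp\frac14\log(2)\log(3)$ cancel. Multiply
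  this by
  $3/(1+3^{-s})=\frac94\bigl(1+\frac\eps4\log(3)\bigr)+\OO(\eps^2)$ and
  by Eq.~\eqref{eq:dedekind}, and add $L(1,\chi_{-3})/\eps$. As
  $\frac{9}{16}L(1,\chi_{-3})/\zeta(2)=3\sqrt3/(8\pi)$, the claim
  follows.
\end{proof}

\begin{remark}
  Numerically, $S_1(3)\approx1.0139$ and $S_2(3)\approx0.6977$, so that
  $c_\triangle\approx0.4915$. This agrees with the value in
  \cite[Thm.~4]{BSZ}. In the formula displayed in the preprint version
  of that theorem, the factor $\log(3)$ also multiplies the two
  series, which is a misprint.
\end{remark}

\section{General planar lattices}\label{sec:gen}

\subsection{Non-rational lattices}

Here, a single application of Lemma~\ref{lem:gauss} gives
\cite[Thm.~5]{BSZ}. The first half of the proof follows
\cite[Prop.~1]{BSZ}; see also \cite{Kuehn}.

\begin{theorem}\label{thm:nonrat}
  Let $\Gam$ be a non-rational lattice with a well-rounded
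  sublattice. Up to sign, there is a unique reflection $R$ for which
  $\varSigma=[\Gam:\Gam\cap R\Gam]$ is finite, and
  \[
    A_\Gam(x) \,=\, \frac{\log(3)}{4\varSigma}\,x+\OO\bigl(\sqrt{x}\,\bigr).
  \]
\end{theorem}

\begin{proof}
  No sublattice of finite index in $\Gam$ is rational, so none is
  hexagonal. Hence, $\Gam$ contains some $\Lam(u_0,t_0)$, and we may
  assume $u_0=1$ after a similarity. Then,
  $\QQ\Gam=\QQ+\QQ\,\ii t_0$ with $t_0^2\notin\QQ$. Two vectors
  $k+\ell\,\ii t_0$ and $k'+\ell'\,\ii t_0$ of $\QQ\Gam$ are orthogonal
  only if $kk'=\ell\ell'=0$. Non-zero orthogonal vectors of $\QQ\Gam$
  thus lie on the coordinate axes. A reflection $R$ has finite
  $\varSigma$ if and only if it preserves $\QQ\Gam$. In this case, both
  of its eigenspaces contain non-zero vectors of $\QQ\Gam$, so $\pm R$
  is complex conjugation, which does preserve $\QQ\Gam$.

  Likewise, the diagonals of any $\Lam(u,t)\subseteq\Gam$ lie on the
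  axes, so exactly one of its four parameter pairs has $u>0$. The
  well-rounded sublattices are therefore the lattices
  $\langle\bar v,v\rangle_\ZZ$, each taken once, where
  $v=\xi+\ii\eta\in\Gam\cap R\Gam$ with $\xi>0$ and $\eta/\xi\in I$.
  The index is $2\xi\eta/\vol(\Gam)$. We are thus counting the points
  of a lattice of volume $\varSigma\vol(\Gam)$ in a dilate of the
  sector \eqref{eq:sector} of area $\frac14\log(3)\vol(\Gam)\,x$.
\end{proof}

\subsection{Rational lattices}

We scale $\Gam$ so that its Gram matrix is integral, and put
$d=\vol(\Gam)^2\in\NN$, $\delta=\ii\sqrt d$ and $N=2d$. A positively
oriented basis of $\Gam$ satisfies $\bar e_1e_2=b+\delta$ with
$b\in\ZZ$. Hence, $\delta e_1=|e_1|^2e_2-be_1$ and
$\delta e_2=be_2-|e_2|^2e_1$, which shows $\delta\Gam\subseteq\Gam$.

If $\Lam(u,t)\subseteq\Gam$, both $|u|^2$ and the index
$t|u|^2/(2\sqrt d)$ are integers. Thus, $\ii t=\delta q/p$ with coprime
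$p,q$. Put $z=du/p$. As $pz=du$ and $qz=-\delta\,\ii tu$ lie in
$\Gam$, so does $z$. Since $v_\pm=(p\pm\delta q)z/N$, the possible
values of $z$ are exactly the non-zero points of
\[
  M_{p,q} \,=\, \{z\in\Gam \mid (p+\delta q)z\in N\Gam
  \text{ and } (p-\delta q)z\in N\Gam\},
\]
and the index is $pq|z|^2/(2d^2)$. By its definition, $M_{p,q}$ is a
lattice between $N\Gam$ and $\Gam$ that depends only on the class $r$
of $(p,q)$ modulo $N$, so we may call it $M_r$. It does not change
when $(p,q)$ is multiplied by an integer $k$ coprime to $N$.

\begin{theorem}\label{thm:rat}
  Let $\Gam$ be a rational lattice. Then, $\Phi_\Gam$ continues
  analytically to $\{\RE(s)>\frac12\}$, apart from a double pole at
  $s=1$. If $c_1(s-1)^{-2}+c_2(s-1)^{-1}$ is its principal part, then
  $c_1>0$ and
  \[
    A_\Gam(x) \,=\, c_1\,x\bigl(\log(x)-1\bigr)+c_2\,x+\OO\bigl(x^{3/4}\bigr).
  \]
\end{theorem}

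\begin{proof}
  With $\rho=e^{\pi\ii/3}$, the hexagonal sublattices are the lattices
  $v\ZZ[\rho]=\langle v,\rho v\rangle_\ZZ$ with
  $0\ne v\in\Gam\cap\rho^{-1}\Gam$. Each occurs six times, and its
  index is proportional to $|v|^2$. If such a $v$ exists,
  $\Gam\cap\rho^{-1}\Gam$ contains $v\ZZ[\rho]$ and is a lattice. So,
  their generating function $\Psi$ is zero or of Gauss type. For the
  other sublattices, Lemma~\ref{lem:rhombus} and the above give
  \[
    (2d^2)^{-s}\bigl(\Phi_\Gam(s)-\Psi(s)\bigr) \,=\, \frac14
    \sum_{\substack{\gcd(p,q)=1\\ \sqrt d\,q/p\,\in I}}
    \frac{E_{M_{p,q}}(s)}{(pq)^s}\, .
  \]
  Relaxing $\gcd(p,q)=1$ to $\gcd(p,q,N)=1$ multiplies the sum by
  $\sum_{\gcd(k,N)=1}k^{-2s}$. The reciprocal of this factor is
  $H(s)=\sum_{\gcd(k,N)=1}\mu(k)k^{-2s}$, with the M\"obius function
  $\mu$. Consequently,
  \[
    (2d^2)^{-s}\,\Phi_\Gam(s) \,=\, (2d^2)^{-s}\,\Psi(s)
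    +\frac{H(s)}{4}\sum_r E_{M_r}(s)
    \sum_{\substack{(p,q)\equiv r\ (N)\\ \sqrt d\,q/p\,\in I}}
    \frac{1}{(pq)^s}\, ,
  \]
  where $r$ runs through the finitely many classes with
  $\gcd(p,q,N)=1$. By Lemma~\ref{lem:gauss}, the last two factors are
  of Gauss type, with densities $\pi/\vol(M_r)$ and $\log(3)/(2N^2)$.
  So, Lemma~\ref{lem:product} applies to $(2d^2)^{-s}\Phi_\Gam(s)$,
  whose summatory function is $A_\Gam\bigl(x/(2d^2)\bigr)$. Replacing
  $x$ by $2d^2x$ gives the claim, with
  \[
    c_1 \,=\, \frac{\pi\log(3)}{16}\,H(1)\sum_r\frac{1}{\vol(M_r)}
    \,>\,0. \qedhere
  \]
\end{proof}

This contains \cite[Thm.~6]{BSZ} and answers the question that follows
it in the affirmative.

\appendix

\section{Two lemmas on Dirichlet series}

The first lemma is the hyperbola method (compare
\cite[Sec.~3.5]{Apostol}), arranged so that the constants are
identified only at the end.

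\begin{lemma}\label{lem:product}
  Let $\Phi$ be a finite sum of Dirichlet series of the form $F$ or
  $FGH$, where $F$ and $G$ are of Gauss type and $H$ converges
  absolutely for $\RE(s)>\frac12$. Then, $\Phi$ continues analytically
  to $\{\RE(s)>\frac12\}\setminus\{1\}$, its principal part at $s=1$
  has the form $c_1(s-1)^{-2}+c_2(s-1)^{-1}$, and
  \begin{equation}\label{eq:form}
    A_\Phi(x) \,=\, c_1\,x\bigl(\log(x)-1\bigr)+c_2\,x+\OO\bigl(x^{3/4}\bigr).
  \end{equation}
\end{lemma}

\begin{proof}
  Let $f,g,h$ be the coefficients of $F,G,H$, and let $a,b$ be the
  densities of $F,G$. The formula
  \begin{equation}\label{eq:mellin}
    F(s) \,=\, s\int_1^\infty A_F(x)\,x^{-s-1}\dd x \qquad (\RE(s)>1)
  \end{equation}
  shows that $F(s)-a/(s-1)$ is analytic for $\RE(s)>\frac12$. This
  gives the continuation of $\Phi$.

  Partial summation yields
  $\sum_{n\le y}f(n)/n=a\log(y)+a'+\OO(y^{-1/2})$ for some constant
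  $a'$, and $\sum_{n\le y}f(n)/\sqrt n=\OO(\sqrt y)$; likewise for
  $g$. With $y=\sqrt x\ge1$, we obtain
  \begin{align*}
    A_{FG}(x) \,&=\, \sum_{n\le y}f(n)\,A_G(x/n)+\sum_{n\le y}g(n)\,A_F(x/n)
    -A_F(y)\,A_G(y)\\
    &=\, ab\,x\log(x)+c\,x+\OO\bigl(x^{3/4}\bigr)
  \end{align*}
  for some constant $c$. The last estimate also holds for $0<x<1$,
  where $A_{FG}(x)=0$. We may thus insert it into every term of
  $A_{FGH}(x)=\sum_{k\ge1}h(k)\,A_{FG}(x/k)$. Since
  $\sum_k|h(k)|\,k^{-3/4}$ converges, and with it $\sum_k h(k)/k$ and
  $\sum_k h(k)\log(k)/k$, Eq.~\eqref{eq:form} holds with \emph{some}
  constants $c_1$ and $c_2$. Finally, Eq.~\eqref{eq:mellin} for $\Phi$
  turns the three terms of Eq.~\eqref{eq:form} into
  $c_1\bigl((s-1)^{-2}-1\bigr)$, $c_2\bigl((s-1)^{-1}+1\bigr)$ and a
  function that is analytic for $\RE(s)>\frac34$. This identifies the
  constants.
\end{proof}

The second lemma is needed only for the explicit values of the
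constants in Theorems~\ref{thm:sq} and~\ref{thm:hex}. The comparison
with an integral in its proof also appears in \cite[App.~A]{BSZ}.

\begin{lemma}\label{lem:laurent}
  Let $\alpha>1$ and $m\in\{1,2\}$. The series $S_m(\alpha)$ converges
  and, as $\eps\searrow0$,
  \[
    W_m(1+\eps) \,=\, \frac{\log(\alpha)}{2m^2}
    \Bigl(\frac1\eps+2\gamma+2\log(m)-\frac{\log(\alpha)}{2}\Bigr)
    -S_m(\alpha)+o(1).
  \]
\end{lemma}

\begin{proof}
  Let $p$ and $q$ run through the positive integers congruent to $1$
  modulo $m$. For real $s\ge1$, the monotonicity of $y^{-s}$ shows that
  \[
    \Delta_p(s) \,=\, \frac1m\int_p^{\alpha p}\frac{\dd y}{y^s}
    \,-\sum_{p<q<\alpha p}\frac{1}{q^s}
  \]
  lies between $0$ and $p^{-s}$. Hence, $\sum_p p^{-s}\Delta_p(s)$
  converges uniformly for $s\ge1$, and its value at $s=1$ is
  $S_m(\alpha)$. It follows that
  \[
    W_m(1+\eps) \,=\, \frac1m\int_1^\alpha\frac{\dd y}{y^{1+\eps}}\,
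    \sum_p\frac{1}{p^{1+2\eps}}\,-\,S_m(\alpha)+o(1).
  \]
  The integral is
  $\log(\alpha)\bigl(1-\frac\eps2\log(\alpha)\bigr)+\OO(\eps^2)$. The sum
  is $\zeta(1+2\eps)$ for $m=1$ and $(1-2^{-1-2\eps})\,\zeta(1+2\eps)$
  for $m=2$, and thus equals
  $\frac1m\bigl(\frac1{2\eps}+\gamma+\log(m)\bigr)+\OO(\eps)$ in both
  cases.
\end{proof}

\end{document}
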